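# Tight Guarantees against the Deterministic Linear Program in Single-leg Revenue Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm prices $k$ units of one item for customers whose valuation distributions are chosen adversarially. Ma, Simchi-Levi and Teo (2021) proved that the competitive ratio against the expected hindsight optimum is the Ball–Queyranne constant $1/q$, under both public and personalized pricing. They asked for the ratio against the deterministic linear program. For every finite price set, we show that the reciprocal of this ratio under public pricing is $q+g/(k-g)$, up to an error exponentially small in $k$. The constant $g$ is explicit and depends only on the two lowest prices. Under personalized pricing the reciprocal is $q+e^{-\Theta(k)}$. For personalized pricing on an interval $[1,R]$, it is exactly $\ln((1-e^{-k})R)+1/(1-e^{-k})$ whenever $\ln R\ge C/\sqrt k$, and this range is optimal up to the absolute constant $C$.

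**Key words:** online algorithms, competitive ratio, dynamic pricing, deterministic linear program

## 1. Introduction

A firm that sells a fixed inventory without a demand forecast must decide how much stock to hold back for customers who may never come. Ball and Queyranne (2009) found the best competitive ratio for this problem when each request is accepted or rejected. The main theorem of Ma, Simchi-Levi and Teo (2021), henceforth MST, attains the same ratio with posted prices and random valuations. It holds even if each price is posted before anything is known about the customer.

That theorem compares revenue with the expected hindsight optimum. The customary benchmark in revenue management is instead the deterministic linear program (DLP), whose inventory constraint holds only in expectation (Gallego and van Ryzin 1994). MST showed, using one unit and two prices, that their guarantee can fail against the DLP. They left the correct ratio as an open problem, which we address here.

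### 1.1. Pricing Model and Benchmarks

The price set $\mathcal P$ is either finite, $\{1=r_1<\dots<r_m=R\}$ with $m\ge2$, or an interval $[1,R]$ with $R>1$. In the finite case put $r_0=0$, $q_j=1-r_{j-1}/r_j$ and $q=\sum_jq_j$. For an interval put $q=1+\ln R$. The guarantee of MST is $1/q$.

Customers $t=1,2,\dots$ have independent valuations $V_t\in\mathcal P\cup\{0\}$. Their number and their distributions are fixed in advance but unknown. Customer $t$ buys if stock remains and her price satisfies $P_t\le V_t$. The firm may also make no offer.

- In **public pricing**, the distribution of $V_t$ is revealed after $P_t$ is chosen.
- In **personalized pricing**, it is revealed before.

The DLP picks a random offer for each customer to maximize expected revenue, subject to expected sales being at most $k$. Call its value $\mathsf{LP}$. Let $c_{\rm pub}$ and $c_{\rm per}$ be the suprema of the $c$ for which a policy of the respective kind earns at least $c\cdot\mathsf{LP}$ in expectation on every sequence.

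Write $d_t(u)=\Pr[V_t\ge u]$, and call $D(u)=\sum_td_t(u)$ the *demand* at $u$. Define
$$W=\int_0^R\min\{k,D(u)\}\,du .$$
Expected sales at prices $u$ or higher are at most $\min\{k,D(u)\}$. Hence $W$ bounds both $\mathsf{LP}$ and the expected hindsight optimum from above. If each $V_t$ has only one nonzero value, the DLP is a fractional knapsack problem and $\mathsf{LP}=W$.

### 1.2. Outline of Results

We prove the following. Asymptotic notation refers to $k\to\infty$ with $\mathcal P$ fixed.

| Price set | $1/c_{\rm pub}$ | $1/c_{\rm per}$ |
|---|---|---|
| Finite | $q+\dfrac{g}{k-g}+O(e^{-\Omega(k)})$ (Theorem 1) | $q+e^{-\Theta(k)}$ (Theorem 2) |
| Interval | $q+\Theta(k^{-3/2})$ (Theorem 4) | $\ln((1-e^{-k})R)+\dfrac1{1-e^{-k}}$ (Theorem 3) |

**Section 3** treats public pricing on a finite set, which is the principal model of MST. **Section 4** treats personalized pricing. Its exact formula holds for every $R$ once $k$ is large, and for every $k$ once $R$ exceeds an absolute constant. **Section 5** treats public pricing on an interval.

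Thus, for every price set and all large $k$, personalization strictly improves the ratio against the DLP. Against the hindsight optimum it gives no improvement.

## 2. Literature Review

**The DLP vs. the hindsight optimum.** MST's basic Valuation Tracking policy earns exactly $1/q$ times the expected hindsight optimum. So does one random price drawn from the price-skimming distribution of Eren and Maglaras (2010); see MST and Sun et al. (2024). By the correlation gap (Yan 2011), both policies have ratio
$$\frac1q\Big(1-\frac{k^ke^{-k}}{k!}\Big)=\frac1q-\Theta(k^{-1/2})$$
against the DLP. This is the best guarantee that we know to follow from earlier work. The DLP is also the benchmark of Golrezaei et al. (2014) and Ma and Simchi-Levi (2020). Their policies are designed for many items, and their guarantees do not approach $1/q$.

**Our policies vs. prophet inequalities.** Alaei (2014) gives priority to the sample paths with the most inventory left. Jiang et al. (2022) prove this optimal for $k$-unit contention resolution, with Poisson arrivals as the worst case. We use the same priority rule, and Lemma 5 is a version of Alaei's sand/barrier estimate. In those papers the solution to be rounded is promised to be feasible. Here the optimal DLP solution changes as customers arrive.

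**Our policies vs. tracking and prediction.** Earning a fixed share of each increase in a benchmark is the principle behind Valuation Tracking and the algorithm of Lin et al. (2019). Lemma 2 uses the Prod update of Cesa-Bianchi et al. (2007) with a very unbalanced prior, as in Even-Dar et al. (2008) and Sani et al. (2014). Kapralov and Panigrahy (2011) study such betting with exponentially small losses.

## 3. Algorithms for Public Pricing

For $r>1$, let $z\in(0,1)$ be the unique solution of $re^z(1-z)=1$, and define
$$g(r)=(r-1)(1-z)=\Big(1-\frac1r\Big)e^{-z}=\frac{(r-1)z}{re^z-1}.\tag{1}$$
For example, $g(2)\approx0.232$, and $g(r)\to1/e$ as $r\to\infty$.

**Theorem 1.** *Let $\mathcal P$ be finite and $g=g(r_2)$. Then*
$$q+\frac g{k-g}\;\le\;\frac1{c_{\rm pub}}\;\le\;q+\frac g{k-g}+e^{-\Omega(k)}.$$
*The left inequality holds for every $k\ge1$. The right one holds even against $W$.*

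### 3.1. Why Direct Tracking Fails

**Attempt 1: Tracking the realized optimum.** Suppose the number of customers with valuation $R$ is Poisson with mean $k$. The expected optimum then falls short of the DLP by order $\sqrt k$, and so tracking it loses that much.

**Attempt 2: Tracking $W$.** One could post $r_j$ with probability $q_j/q$ until demand at $r_j$ reaches $k$. On the same instance, stockouts again cost order $\sqrt k$. Also, a public policy cannot stop exactly when demand reaches $k$, because it does not know how much demand the next customer brings.

**Our procedure.** We give each price a budget of expected sales. Once the lowest price is closed, its probability is used to spend the other budgets early. This fails only if nearly all early demand was willing to pay more than the lowest price. In that case a small bet on a higher price pays for the losses.

### 3.2. Procedure and Analysis

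A *schedule* draws prices independently, with probabilities determined by the distributions revealed so far, and posts them while stock lasts. A *request* is an event $V_t\ge P_t$, whether or not stock remains.

*Phase I* consists of the customers whose predecessors have total demand less than $k$ at price 1. *Phase II* consists of the rest. Let $D^{\rm I}$ denote Phase I demand, so that $D^{\rm I}(1)<k+1$.

To offer a price *at rate $\pi$ with budget $B$* is to draw it with probability $\min\{\pi,(B-s)^+\}$. Here $s$ is the expected number of requests at that price so far.

**Lemma 1.** *Suppose the unspent budget is $b\ge0$, and demand $x$ then arrives at that price. The expected number of new requests lies between $F(x)=b-\phi(b-\pi x)$ and $b$, where*
$$\phi(v)=v\quad(v\ge\pi),\qquad \phi(v)=\pi e^{v/\pi-1}\quad(v\le\pi).$$
*The function $F$ is concave and nondecreasing, $F(x)\ge\min\{b,\pi x\}-\pi$, and $F(0)=0$ if $b\ge\pi$.*

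For a price $p>1$ put $\zeta=1-1/p$. Call a sequence *$p$-heavy* if $D^{\rm I}(p)\ge(1-\zeta/16)k$.

**Lemma 2.** *Suppose $\zeta k\ge16$, and price 1 has probability at least $\pi$ while past demand at price 1 is below $k/2$. There is a public rule, the* bet on $p$ with stake $\pi$, *that moves at most $\pi$ of this probability to $p$ and changes the expected value of requests by*
$$G\ge-2pe^{-\zeta k/64}W.$$
*On $p$-heavy sequences, $G\ge\pi p(\zeta k/32-2)$.*

**Lemma 3.** *Let $Z$ be a sum of independent Bernoulli variables, with mean $\mu$.*

*(a) $\mathbb E\min\{Z,k\}\ge\min\{\mu,k\}-\sqrt k$.*

*(b) If $0\le\mu_0\le\min\{\mu,k\}$ and $\max\{\mu,k\}-\mu_0=\Omega(k)$, then $\mathbb E\min\{Z,k\}\ge(1-e^{-\Omega(k)})\mu_0$.*

**Algorithm 1.** Take $z$ and $g$ from (1) with $r=r_2$. Set
$$c=\Big(q+\frac g{k-g}\Big)^{-1},\qquad \pi_1=\frac{ck}{k-g},\qquad \pi_j=\frac{q_j}{q-1}\quad(j\ge2).$$
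Let $s_j$ be the expected number of requests at $r_j$, computed without the bet in Step 3.

1. In Phase I, offer price 1 at rate $\pi_1$ with budget $B_1=\pi_1(k+1-z)$. Draw each $r_j$, $j\ge2$, with probability $cq_j$.
2. In Phase II, close price 1. Put $B_2=ck-s_1/r_2$ and $B_j=ckq_j$ for $j\ge3$. Offer each $r_j$, $2\le j<m$, at rate $\pi_j$ with budget $B_j$. Draw $r_m$ with probability $\pi_m$.
3. Bet on $r_2$ with stake $\pi_1$.

The probabilities are valid because $\pi_1+c(q-1)=1$ and $\sum_{j\ge2}\pi_j=1$. Each customer takes $O(m)$ arithmetic operations. The lemmas and Theorem 1 are proved in E-supplements A and B.

## 4. Algorithms for Personalized Pricing

Write $\gamma(y)=1-e^{-y}$ and $\eta(y)=\ln\gamma(y)+1/\gamma(y)-1$. Since $\eta=v-\ln(1+v)$ with $v=1/(e^y-1)$, we have $0\le\eta(y)\le\frac12(e^y-1)^{-2}$.

**Theorem 2.** *For finite $\mathcal P$,*
$$q+\frac{q_m}{e^k-1}\le\frac1{c_{\rm per}}\le q+e^{-\Omega(k)}.$$

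**Theorem 3.** *There is an absolute constant $C$ such that, for $\mathcal P=[1,R]$ and every $k\ge1$ with $\ln R\ge C/\sqrt k$,*
$$\frac1{c_{\rm per}}=q+\eta(k)=\ln\big((1-e^{-k})R\big)+\frac1{1-e^{-k}}.$$
*For $k=1$ the formula holds for all $R\ge7$. For every $k$, it is false when $\ln R\le1/(6\sqrt k)$.*

Theorem 2 needs only a small change to Algorithm 1. The rest of this section builds the policy for Theorem 3. Proofs are in E-supplements C and D.

### 4.1. Thresholds and Plans

Scale the prices to $[\rho,1]$, where $\rho=1/R$, and put $\delta=\ln R$. We may assume finite supports, since rounding valuations down to a fine geometric grid loses an arbitrarily small fraction of $\mathsf{LP}$.

For a customer with valuation $V$ and for $u\in[0,1]$, let
$$h(u)=\max_{p\in\mathcal P}\,(p-u)^+\Pr[V\ge p].$$
*Using threshold $u$* means posting the largest maximizer $p(u)$, with $p(u)=\infty$ if $h(u)=0$. This price is nondecreasing in $u$ and at least $\max\{u,\rho\}$. Its sale probability $\sigma(u)$ is minus the right derivative of the convex function $h$.

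Let $\varphi\in[0,1]$ be a random variable with $\Pr[\varphi>u]=\sigma(u)$. It is the positive part of the ironed virtual value of Myerson (1981). Threshold $u$ earns $h(u)+u\sigma(u)=\mathbb E[\varphi;\varphi>u]$.

We work in continuous time, with customer $t$ occupying $[t-1,t)$. A *plan* specifies at each time a measure $\nu$ on thresholds, of total mass $\alpha$. With $x=\nu([0,\varphi))$, it sells at rate $\mathbb Ex$ and earns at rate $\mathbb E[\varphi x]$. Define
$$\dot A_i=-\mathbb E\min\{x,T_{i+1}\},\qquad T_{i+1}=A_i-A_{i+1},\qquad A_i(0)=(k-i)^+\quad(i\ge0).\tag{2}$$
These equations describe Poisson arrivals when the lowest thresholds go to the sample paths with the most inventory $Y$. In that process $A_i=\mathbb E(Y-i)^+$ and $T_i=\Pr[Y\ge i]$. In particular, $T_i\in[0,1]$ is nonincreasing in both $i$ and time. The plan is *feasible* if $\alpha\le T_1$ at all times.

**Lemma 4.** *A feasible online plan can be executed on the original customers with the same expected revenue.*

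**Lemma 5.** *If $\alpha\le1-1/N$ at all times so far, then $T_{i+1}\ge\min\{1,A_i/N\}$ for all $i\ge0$.*

### 4.2. Tracking the DLP

Set
$$c=\frac1{1+\delta+\eta(k)},\qquad N=\frac4{c\delta},\qquad K=ck\delta^2,\qquad\tau=\frac1{20}.$$
Let $f_t(u)=ku+\int_0^th_s(u)\,ds$. By weak duality, the DLP of the first $t$ customers is at most $f_t(u)$ for every $u$. The right derivative of $f_t$ is
$$y(u)=k-\int_0^t\sigma_s(u)\,ds,$$
which is nondecreasing in $u$ and nonincreasing in $t$.

While tracking, let $L$ be the largest minimizer of $f_t$ on $[0,1]$, and put $M=\max\{L,\rho\}$. The level $L$ is a nondecreasing, right-continuous step function of time, and $f_t(L)$ grows at rate $h(L)$. We use two rules.

- **Rule 1** has density $c/p(u)$ on $[L,M)$ and density $cM/u^2$ on $[M,1)$.
- **Rule 2** puts mass $c\lambda$ on threshold $\rho$, where $\lambda=1-\rho\delta/(1-\rho)$. It adds mass on threshold $L$ to make the revenue rate $ch(L)$.

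*Tracking* averages the two rules while $L<\rho^2$, and uses Rule 1 afterward. With $w(u)=1/\max\{u,\rho\}$, define the *spare inventory*
$$\Sigma=A_0-ck\eta(k)-c\Phi,\qquad\text{where }\ \Phi=\int_L^1y(u)w(u)\,du.$$
Initially $\Sigma=0$.

**Lemma 6.** *Tracking earns at rate $ch(L)$ and has the following properties.*

*(a) $\alpha\le\min\{2c(1-L),\,1-1/N\}$.*

*(b) $\Sigma$ is nondecreasing, and*
$$\Sigma\ge\frac c2\int_M^1(k-y(u))\frac{u-M}{u^2}\,du.$$
*If $L\ge\rho$, then $\dot\Sigma\ge\mathbb E[x^2]/(2c)$.*

*(c) If $L\ge\rho$, then $\alpha=c(1-L)$ and $(N\alpha)^2\le64A_0/K$.*

*(d) If $L<\rho$ or $A_0\ge64/K$, then $\alpha\le T_1$.*

### 4.3. Selling the Last Unit

When stock is nearly exhausted and little is spare, the policy must sell ahead of the benchmark.

**Algorithm 2.**

1. Track until the first time $t_1$ at which $T_1=\tau$.
2. If $\Sigma(t_1)\ge64/K$, continue tracking forever.
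3. Otherwise enter the *closing phase*. Starting from $a=\tau$ and the current $L$, put mass $a$ on threshold $L$, where
$$\dot a=-a\sigma(L),\qquad c\,y(L)\dot L=\mathbb E\big[a\varphi-c(\varphi-L);\ \varphi>L\big].\tag{3}$$
If $y(L)$ reaches zero, move $L$ to the right end of that flat piece of $f_t$. Stop selling if $L=1$.

In the closing phase $L$ need not minimize $f_t$, but (3) keeps cumulative revenue equal to $cf_t(L)$. The next two lemmas assume $\delta\ge C/\sqrt k$ with $C$ large.

**Lemma 7.** *On entering the closing phase, $L\ge\rho$, $\Sigma>0$, $A_1\le\Sigma/2$, and $c(1-L)\le\sqrt{128/K}$.*

**Lemma 8.** *The closing phase is defined for all time, with $L$ nondecreasing, and it is feasible.*

## 5. Extension: Public Pricing on an Interval

On an interval, excess sales at price 1 can be charged to a price slightly above 1. This reduces the loss below order $1/k$.

**Theorem 4.** *For $\mathcal P=[1,R]$, we have $1/c_{\rm pub}=q+\Theta(k^{-3/2})$.*

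The proof is in E-supplements B and E.

## 6. Conclusion

Against the DLP, the loss from finite inventory is much smaller than the order $k^{-1/2}$ given by the correlation gap. For finite price sets, its leading term under public pricing comes from the last unit of demand at the lowest price. Personalization removes that term.

We have not obtained the exact ratio for every pair $(k,\mathcal P)$. Theorems 1 and 2 leave exponentially small terms undetermined, so they do not settle small inventories. Theorem 4 does not identify its constant. The constant $C$ in Theorem 3 is large and has not been optimized, and the exact ratio for narrower intervals remains open.

---

# E-Companion

## A. Analysis of Algorithm 1

**Proof of Lemma 1.** A customer with demand $d\le1$ changes the unspent budget from $b$ to $b-d\min\{\pi,b\}\ge0$. This expression is nondecreasing in $b$. The function $\phi$ is convex and satisfies $\pi\phi'=\min\{\pi,\phi\}$, so
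$$\phi(v-\pi d)\ge\phi(v)-d\min\{\pi,\phi(v)\}.$$
Since $b\le\phi(b)$, induction bounds the final unspent budget by $\phi(b-\pi x)$. The properties of $F$ follow from the definition and from $\phi(v)\le v^++\pi$. ∎

**Proof of Lemma 2.** Bet while past demand at price 1 is below $k/2$. Put $\epsilon=e^{-\zeta k/64}$ and
$$\xi_t=d_t(p)-\frac{d_t(1)}p=\zeta d_t(1)-\big(d_t(1)-d_t(p)\big),\qquad X_t=\prod_{s\le t}\Big(1+\frac{\xi_s}2\Big).$$
Move the fraction $b_t=\epsilon X_{t-1}/(1+\epsilon X_{t-1})$ of the stake to $p$. Then $G=\pi p\sum_t b_t\xi_t$ and $1+\epsilon X_t=(1+\epsilon X_{t-1})(1+b_t\xi_t/2)$. If $X$ is the final product, it follows that
$$\frac G{2\pi p}\ge\ln\frac{1+\epsilon X}{1+\epsilon}\ge\max\Big\{\frac\epsilon{1+\epsilon}\ln X,\ \ln\frac{\epsilon X}2\Big\}.$$
Also,
$$\ln(1+\xi_t/2)\ge\xi_t/2-\xi_t^2/4\ge\tfrac14\zeta d_t(1)-\tfrac34\big(d_t(1)-d_t(p)\big).$$
Demand at price 1 during the bet is at most $\min\{k,D(1)\}\le W$. Hence $\ln X\ge-W$, which gives the first claim.

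On a heavy sequence that demand is at least $k/2$, while $\sum_t(d_t(1)-d_t(p))\le\zeta k/16+1\le\zeta k/8$ over the betting period. Hence $\ln X\ge\zeta k/32$, which gives the second claim. ∎

**Proof of Lemma 3.** Independent thinning decreases $Z$ and can reduce its mean to any smaller value. For (a), thin to mean $\min\{\mu,k\}$ and use that the variance is at most $k$.

For (b), suppose $\max\{\mu,k\}-\mu_0\ge\theta k$. If $\mu_0>(1-\theta/2)k$, then $\mu\ge(1+\theta/2)k$, and Chernoff's bound gives $\Pr[Z<k]\le e^{-\Omega(k)}$. Otherwise thin to mean $\mu_0$. A success is in excess only if $k$ successes precede it, so $\mathbb E(Z-k)^+\le\mu_0\Pr[Z\ge k]\le\mu_0e^{-\Omega(k)}$. ∎

**Proof of the right inequality in Theorem 1.** Let $k$ be large. Let $Z$ count the requests without the bet, so that $\mu=\mathbb EZ=\sum_js_j$. The bet only raises prices. Hence at most $(Z-k)^+$ requests are lost to stockouts, each worth at most $r_m$. Expected revenue is therefore at least
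$$G+\sum_{j<m}r_js_j+r_m\bar s,\qquad\text{where }\ \bar s=\mathbb E\min\{Z,k\}-\sum_{j<m}s_j.\tag{4}$$

*The lowest price.* In Lemma 1, equation (1) gives $F(k)=B_1-\pi_1e^{-z}=\pi_1(k-g)=ck$. By concavity,
$$c\min\{k,D(1)\}\le s_1\le B_1=ck+\pi_1e^{-z}.$$
Define $B_2,\dots,B_m$ as in Step 2 even if Phase II is empty, and put $n_j=\min\{cq_jD(r_j),B_j\}$ for $j\ge2$. Then $B_j\ge ckq_j-1$, and
$$s_1+\sum_{j\ge2}B_j=ck(q-q_2)+q_2s_1\le ckq+\pi_1g=k.\tag{5}$$
Also $s_1+r_2n_2=\min\{s_1+cq_2r_2D(r_2),\,ckr_2\}$. Since $W=\sum_jq_jr_j\min\{k,D(r_j)\}$, we obtain
$$s_1+\sum_{j\ge2}r_jn_j\ge cW.\tag{6}$$

*Heavy sequences.* For $2\le j<m$, Lemma 1 and $\pi_j\ge cq_j$ give $n_j-1\le s_j\le B_j+2$. The upper bound allows for overspending in Phase I. Since $s_m\ge n_m$, inequality (5) and Lemma 3(a) give $\bar s\ge n_m-2m-\sqrt k$. On an $r_2$-heavy sequence $G=\Omega(k)$, so (4) exceeds $cW$.

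*Other sequences.* Now each $r_j$ with $j\ge2$ has unspent budget $b_j=\Omega(k)$ after Phase I. Since $\pi_j\ge cq_j\cdot q/(q-1)$, Lemma 1 gives
$$F\big(b_j/(cq_j)\big)\ge b_j-\phi\big(-b_j/(q-1)\big)=b_j-e^{-\Omega(b_j)}.$$
By concavity, $(1-e^{-\Omega(k)})n_j\le s_j\le B_j$ for $2\le j<m$.

Put $\mu_0=\sum_{j<m}s_j+n_m$. By (5), $\mu_0\le\min\{\mu,k\}\le W$. If $x$ is the Phase II demand at $r_m$, then
$$(\mu-\mu_0)+(k-\mu_0)\ge(\pi_m-cq_m)x+(b_m-cq_mx)^+=\Omega(k).$$
Lemma 3(b) gives $\bar s\ge n_m-e^{-\Omega(k)}W$. By (4), (6) and Lemma 2, revenue is at least $(c-e^{-\Omega(k)})W$. ∎

## B. Hard Instances for Public Pricing

Fix $r\in\mathcal P$ with $r>1$, and take $z,g$ from (1). Fix $\kappa\in(0,1]$ and a large integer $n$. Put
$$\theta=1-\frac zn,\qquad S_i=\frac{r-\theta^{n-i}}{r-\theta^n},\qquad J=\kappa r(1-S_n),\qquad\beta(u)=\frac{1-J}{u-J}.$$
Then $0<J<\kappa$, and $J\to\kappa(1-g/z)$ as $n\to\infty$. Draw a sequence in three stages.

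1. There are $n$ customers with independent types in $\mathcal P$, where $\Pr[\text{type}\ge u]=\beta(u)$ for $u\in\mathcal P$. A customer's valuation equals her type with probability $(k-z)/n$, and is zero otherwise. With probability $1-\kappa$ the sequence then ends.
2. Up to $n$ *small* customers follow, each with valuation 1 with probability $z/n$ and zero otherwise. Given that this stage starts, the first $i$ of them all arrive with probability $S_i$. If all $n$ arrive, the sequence ends. Otherwise the first missing one is replaced by a customer whose valuation is surely 1, and Stage 3 starts.
3. Batches of $k$ customers with sure valuation $v$ arrive, for increasing $v\in\mathcal P$ with $v\ge r$. Given that this stage starts, batch $v$ is reached with probability $r/v$. For an interval, use a grid whose mesh tends to zero with $1/n$.

Stage 3 is the usual increasing-fare instance (Ball and Queyranne 2009). Every customer has one nonzero value, so $\mathsf{LP}=W$.

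*Revenue.* Let $I$ be the indicator of reaching Stage 3. Each unit left at that point earns at most $r$ in expectation. Thus expected revenue is at most $kJ$ plus the expected sum of $P_t-rI$ over the sales in Stages 1 and 2.

A public policy does not know the current type, and $(p-J)\beta(p)=1-J$ for every $p\in\mathcal P$. So Stage 1 contributes at most $(k-z)(1-J)$.

In Stage 2 only price 1 sells, and the policy does not know whether the current customer is small. The contribution of posting 1 at step $i$ is proportional to
$$(S_{i-1}-S_i)(1-r)+\frac zn\big(S_i-r(S_i-S_n)\big),$$
which is zero by the definition of $S_i$. Every public policy therefore earns at most $U=k-z(1-J)$.

*Benchmark.* Let $n\to\infty$. The range $u\le1$ contributes $k-(1-\kappa)z=U+\kappa g$ to $\mathbb EW$. For $u\in\mathcal P$ with $u>1$, the law of large numbers gives
$$\mathbb E\min\{k,D(u)\}\to(k-z)\beta(u)+\frac J{\max\{u,r\}}\big(k-(k-z)\beta(u)\big).\tag{7}$$
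For $u\ge r$ this equals $U/u$.

**Proof of the left inequality in Theorem 1.** Take $r=r_2$ and $\kappa=1$. In the limit, $U=k-g$ and $\mathbb EW=qU+g$. Hence $1/c_{\rm pub}\ge q+g/(k-g)$. ∎

**Proof of the lower bound in Theorem 4.** Take $\kappa=1/2$ and $r=1+\epsilon$, where $\epsilon=1/(10\sqrt k)$ and $k$ is large enough that $r\le R$. Then $g\ge\epsilon/3$. For $1<u<r$ we have $1-\beta(u)\le2\epsilon$, so (7) is at least $U/u-\epsilon(1/2+k\epsilon)$. In the limit,
$$\mathbb EW\ge qU+g/2-\epsilon^2(1/2+k\epsilon)\ge qU+\epsilon/10.$$
Since $U\le k$, we get $1/c_{\rm pub}\ge q+k^{-3/2}/100$. ∎

## C. Proofs of Theorems 2 and 3

**A hard instance.** Let $\mathcal P$ be finite and write $\gamma=\gamma(k)$. For each $r_j\le\gamma R$, in increasing order, send $k$ customers with sure valuation $r_j$. Then send $n$ customers, each with valuation $R$ with probability $k/n$ and zero otherwise. Truncate the sequence at random, so that batch $r_j$ is reached with probability $\gamma/r_j$ and the last batch with probability $1/R$.

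A unit committed to a sure batch earns at most $\gamma$ in expectation. A unit kept for the last batch sells there with probability at most $1-(1-k/n)^n\to\gamma$. So expected revenue is at most $k\gamma+o(1)$. Dividing $\mathbb EW=\mathbb E\,\mathsf{LP}$ by this bound gives
$$\frac1{c_{\rm per}}\ge\sum_j\frac{r_j-r_{j-1}}{\min\{r_j,\gamma R\}}.\tag{8}$$
The case $k=1$, $m=2$ is MST's example.

**Proof of Theorem 2.** The left inequality follows from (8). For the right one, run Algorithm 1 with $c=\pi_1=1/q$, but without the budget on price 1. For the one customer who takes demand at price 1 past $k$, reduce the probability of that price so that $s_1=c\min\{k,D(1)\}$. Personalization makes this possible. Inequalities (5) and (6) still hold, and the rest of E-supplement A is unchanged. ∎

**Proof of Theorem 3.** Under either hypothesis, $\gamma(k)R\ge1$. The revenue bound behind (8) does not depend on which prices may be posted. Applying it to increasingly fine grids gives $1/c_{\rm per}\ge q+\eta(k)$.

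For the reverse inequality, the assumption $\delta\ge C/\sqrt k$ with $C\ge1$ implies
$$K\ge C/3,\qquad c/k\le1/C,\qquad c\delta\sqrt k\ge(1+2/C)^{-1}.\tag{9}$$
Before $t_1$ we have $A_0\ge T_1\ge\tau\ge64/K$. In Step 2 of Algorithm 2 we have $A_0\ge\Sigma\ge64/K$. By Lemmas 6(d) and 8, the plan is always feasible. Its revenue is $cf_t(L)\ge c\cdot\mathsf{LP}$, and Lemma 4 turns it into a policy. The case $k=1$, $R\ge7$ is treated at the end of E-supplement D.

Finally, a single batch with a Poisson($k$) number of valuations equal to $R$ gives
$$\frac1{c_{\rm per}}\ge\Big(1-\frac{k^ke^{-k}}{k!}\Big)^{-1}\ge1+\frac1{e\sqrt k}.$$
Since $\eta(k)\le0.17/\sqrt k$, this exceeds $q+\eta(k)$ when $\ln R\le1/(6\sqrt k)$. ∎

## D. Analysis of Algorithm 2

**Proof of Lemma 4.** For customer $t$, integrate the plan over $[t-1,t)$ to obtain a measure $\bar\nu$ and the variable $\bar x=\int x\,ds$. Let $\hat A_i$ and $\hat T_i$ describe the actual inventory. Give each sample path a uniformly distributed rank in $(0,1)$, in decreasing order of inventory, with ties broken randomly. Assign the thresholds of $\bar\nu$ in increasing order to the smallest ranks.

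We prove by induction that $\hat A_0=A_0$ and $\hat A_i\le A_i$ at integer times. These relations at time $t-1$ give $\hat T_1\ge T_1(t-1)$, which is at least the mass of $\bar\nu$. So every offer can be made, and expected sales and revenue match the plan. Moreover,
$$\begin{aligned}\hat A_i(t)&=\mathbb E\max\{\hat A_i(t-1)-\bar x,\ \hat A_{i+1}(t-1)\}\\&\le A_i(t-1)-\mathbb E\min\{\bar x,T_{i+1}(t-1)\}\le A_i(t).\end{aligned}$$
The last step uses (2) and the fact that $T_{i+1}$ is nonincreasing. ∎

**Proof of Lemma 5.** The function $\Psi(v)=\mathbb E\min\{x,v\}$ is concave and nondecreasing, vanishes at zero, and is constant for $v\ge1-1/N$. We have $\dot T_{i+1}=\Psi(T_{i+2})-\Psi(T_{i+1})$. We use downward induction from the trivial case $i=k$.

While $A_i\ge N$, we have $A_{i+1}\ge N-1$. Hence $T_{i+2}\ge1-1/N$, and $T_{i+1}$ stays equal to 1.

Afterward, suppose $T_{i+1}<A_i/N$. Then $A_{i+1}>(N-1)T_{i+1}$, so $T_{i+2}\ge(1-1/N)T_{i+1}$. Concavity gives $\dot T_{i+1}\ge-\Psi(T_{i+1})/N=\dot A_i/N$. Thus $T_{i+1}-A_i/N$ cannot become negative. ∎

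**Proof of Lemma 6.** We use the elementary inequalities
$$1+\delta/2\le\frac\delta{1-\rho}\le1+\delta,\qquad2(1-\rho)\le1+\delta/2.$$
The first pair implies $0\le\lambda\le\min\{\delta/2,1-\rho\}$.

Rule 1 earns $c\int_L^M\sigma+c\,\mathbb E(\varphi-M)^+=ch(L)$. Its mass is at most $c(1-L/M)+c(1-M)$. Its sales rate is at most
$$c\int_L^1\sigma w\,du-c\int_M^1\sigma(u)\frac{u-M}{u^2}\,du.\tag{10}$$

Rule 2 is used only when $L<\rho^2$, so $\lambda\le1-L/\rho$. Its first atom therefore earns at most $c(p(\rho)-L)\sigma(\rho)\le ch(L)$, and the rule is well defined. Its second atom has mass at most $c(1-L)$. Since all prices are at least $\rho$, the rule sells at rate at most
$$\frac c\rho\big(h(L)-\lambda h(\rho)\big)\le c\int_L^1\sigma w\,du.$$
Here we used Chebyshev's inequality $\int_\rho^1\sigma(u)\,du/u\ge h(\rho)\delta/(1-\rho)$.

(a) Both masses are at most $2c(1-L)$. The mass of Rule 1 is at most $c(1+\delta)\le1$. The mass of Rule 2, and that of Rule 1 when $L\ge\rho^2$, is at most $c(1+\delta/2)\le1-2/N$.

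(b) Since $\Phi=\int_0^1y^+w$, we have $\dot\Phi=-\int_L^1\sigma w$. Thus $\dot\Sigma$ is at least half the subtracted term in (10), and at least the whole term if $L\ge\rho$. Integrating over time, with $M$ nondecreasing, gives the first bound. If $L\ge\rho$, then $x=c(1-L/\varphi)^+$. The second bound follows from $\int_L^\varphi(u-L)u^{-2}du\ge\frac12(1-L/\varphi)^2$ for $\varphi>L$.

(c), (d) For any $v\in[L,1)$, Rule 1 sells at rate at most
$$c\int_L^v\sigma w\,du+c(1-v)\sigma(v).$$
For $v\ge M$ this follows from $\int_v^1Mu^{-2}du\le1-v$. For $v<M$, thresholds above $v$ earn $ch(v)$ at prices at least $p(v)$. So they sell at rate at most $ch(v)/p(v)\le c(1-v)\sigma(v)$.

Take $v$ to be the current level, if it is below 1, and integrate over the past. The integrals $\int_{\{s:L_s\le u\}}\sigma_s(u)\,ds$ and $\int_0^t\sigma_s(v)\,ds$ are at most $k$. Hence Rule 1 has sold at most $ck(\int_0^Lw+1-L)$. Tracking averages Rule 1 with a rule that has sold at most $c\Phi(0)\le k$. Therefore
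$$A_0\ge\frac{ck}2\int_L^1(w-1)\,du.$$

If $L\ge\rho$, this is at least $ck(1-L)^2/4$, which proves (c). Then $A_0\ge64/K$ implies $\alpha\le A_0/N$.

If $L<\rho$, then $w$ being nonincreasing gives
$$A_0\ge\frac{ck}2(1-L)\Big(\frac\delta{1-\rho}-1\Big)\ge\frac{ck\delta(1-L)}4.$$
So $A_0/N\ge cK(1-L)/16\ge\alpha$ once $K\ge32$. Lemma 5 gives (d) in both cases. ∎

In the next two proofs, each requirement that $C$ be large is independent of $k$ and $R$, by (9).

**Proof of Lemma 7.** Write $\Sigma_1=\Sigma(t_1)<64/K$. At any time up to $t_1$, we have $A_0\ge c\int_M^1y(u)\,du/u$. Bound $k-y$ by $k$ on $[M,\sqrt M]$. On $[\sqrt M,1]$, use Lemma 6(b) and $1-M/u\ge(1-M)/2$. This gives, for $M<1$,
$$A_0\ge\frac{ck}2\ln\frac1M-\frac{4\Sigma_1}{1-M}.\tag{11}$$
While $L<\rho$, it follows that $A_0/N\ge c^2k\delta^2/8-\Sigma_1\ge2\tau$. By Lemma 5, $L$ reaches $\rho$ at a time $t_0<t_1$ with $T_1(t_0)\ge2\tau$.

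On $[t_0,t_1]$ the mass $\alpha$ is nonincreasing, and $\dot T_1=-\mathbb E(x-T_2)^+$. Let $t'$ be the infimum of the times in this interval with $T_2<\alpha$, and put $\bar\alpha=\alpha(t')$. Then $T_1(t')\ge2\tau$ and $T_2(t')\le\bar\alpha<1$. By Lemmas 5 and 6(c), at time $t'$,
$$A_1^2\le(N\bar\alpha)^2\le64(1+A_1)/K.$$
Hence $A_0(t')\le2$ and $\bar\alpha\le\sqrt{128/K}$, which proves the claimed bound on $c(1-L)$. Inequality (11) now gives $2\ge k\bar\alpha/2-4c\Sigma_1/\bar\alpha$. Thus
$$\bar\alpha\le8/k\qquad\text{or}\qquad\bar\alpha^2\le16c\Sigma_1/k.\tag{12}$$

Let $H=\int_{t'}^{t_1}\Pr[x>T_2]\,dt$. On this interval $T_2\ge A_1/N$, so $\dot A_1\le-\Pr[x>T_2]A_1/N$. Therefore
$$A_1(t_1)\le N\bar\alpha e^{-H/N}\le N^2\bar\alpha/H.$$
Since $T_1$ falls by at least $\tau$, Cauchy–Schwarz and Lemma 6(b) give
$$\tau\le\int_{t'}^{t_1}\mathbb E[x;x>T_2]\,dt\le\min\big\{\bar\alpha H,\ \sqrt{2c\Sigma_1H}\big\}.$$
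In particular $\Sigma_1>0$. Use $1/H\le2c\Sigma_1/\tau^2$ in the first case of (12), and $1/H\le\bar\alpha/\tau$ in the second. Since $cN^2/k=16/K$, both cases give
$$A_1(t_1)\le\frac{256\,\Sigma_1}{K\tau^2}\le\frac{\Sigma_1}2.\qquad∎$$

**Proof of Lemma 8.** Let $\chi(y)=y/\gamma(y)$, with $\chi(0)=1$. This function is increasing and convex, and $\chi'$ increases to 1. Differentiating $\gamma\chi=y$ gives
$$(1-\gamma)\chi+\gamma\chi'=1.\tag{13}$$
The function
$$E(y)=\int_0^1\big(\chi(y)-y/u\big)^+du=y\eta(y)$$
is convex and nonincreasing, because its integrand is. It is bounded and decays exponentially.

*The potential.* Let $L_1$ and $\Sigma_1$ be the values at $t_1$. At that time $c\Phi\ge\tau-ck\eta(k)-\Sigma_1>\tau/4$, since $ck\eta(k)\le k^2\eta(k)/C\le1/C$. So we can fix $\ell\in(L_1,1)$ such that, at time $t_1$,
$$c\int_{L_1}^\ell\frac{y(u)}u\,du=\frac\tau4.$$
Put $y_0=y(\ell)$, also evaluated at $t_1$. Then $\ln(\ell/L_1)\ge\tau/(4cy_0)$. Define
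$$\Gamma=\int_L^1Q(u,y(u))\,du,\qquad Q(u,y)=\begin{cases}y/u,&u<\ell,\\ \max\{y/u,\chi(y)\},&u\ge\ell.\end{cases}$$
We show that $a>c\Gamma$ throughout the closing phase.

*Step 1: The inequality holds at $t_1$.* Apply Lemma 6(b) on $[L_1,\ell]$, using $s-1+e^{-s}\ge\min\{s,s^2\}/3$ with $s=\ln(\ell/L_1)$. This gives
$$\Sigma_1\ge\frac{(k-y_0)\tau^2}{96\max\{y_0,y_0^2\}}.$$
By convexity and (9),
$$c\big(E(y_0)-E(k)\big)\le c(k-y_0)\frac{E(y_0/2)}{k-y_0/2}\le\frac2C(k-y_0)E(y_0/2).$$
Since $\max\{y,y^2\}E(y/2)$ is bounded, the right side is at most $\Sigma_1/4$ for large $C$. By Lemma 7,
$$c\Gamma\le c\Phi+cE(y_0)\le A_0-\tfrac34\Sigma_1<A_0-A_1=a.$$

*Step 2: The derivative.* The function $f_t$ has finitely many kinks. Between kinks, jumps and changes of customer, (3) is a linear differential equation. It has $\dot L\ge0$ provided $a\ge c(1-L)$, which Steps 3 and 4 verify. Jumps of $L$ only decrease $\Gamma$.

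Put $\theta=L$ if $L<\ell$, and $\theta=\min\{L,\gamma(y(L))\}$ otherwise. Then $Q(L,y(L))=y(L)/\theta$. Writing $Q_y$ for the partial derivative at $(u,y(u))$, equation (3) gives
$$\theta\frac d{dt}(a-c\Gamma)=\mathbb E\Big[a(\varphi-\theta)-c\int_L^\varphi(1-\theta Q_y)\,du;\ \varphi>L\Big].\tag{14}$$

*Step 3: The case $L<\ell$.* For large $C$, Lemma 7 gives $c(1-L)\le\tau/8$. As long as $a\ge\tau/4$, the integrand in (3) is at least $\varphi(a-c(1-L))\ge aL/2$. Hence $-\dot a\le2c\,y(L)\dot L/L$. By the choice of $\ell$, the total fall in $a$ is then at most $\tau/2$. So $a\ge\tau/2$ throughout this case.

It follows that $\int\sigma(L)\,dt\le\ln2$, so $y(u)\ge y_0-1$ for $u\ge\ell$. Therefore
$$c(1-LQ_y)\le c(1-L)+c\big(1-\chi'((y_0-1)^+)\big).$$
The last term is at most $\tau/4$. This is clear if $c\le\tau/4$. Otherwise $1-L_1\le(4/\tau)\sqrt{128/K}$, so $y_0\ge\tau/(4\ln(1/L_1))$ is as large as needed once $C$ is large. Thus $c(1-LQ_y)\le a$, and (14) is nonnegative.

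*Step 4: The case $L\ge\ell$.* As long as $a>c\Gamma$, we have
$$a>c\int_L^1\chi(y(u))\,du\ge c(1-L).$$
For $u\ge L$ we have $Q_y\ge\chi'(y(u))$ and $\theta\le\gamma(y(u))$. Since $\chi'\le\chi$, identity (13) gives $1-\theta Q_y\le(1-\theta)\chi(y(u))$. Because $\chi(y(u))$ is nondecreasing in $u$ and $\theta\le L$,
$$c\int_L^\varphi(1-\theta Q_y)\,du\le(1-\theta)\frac{\varphi-L}{1-L}\,a\le(\varphi-\theta)a.$$
So (14) is again nonnegative, and $a>c\Gamma$ persists.

Finally, $\dot T_1\ge-\mathbb Ex=\dot a$, and $T_1=a$ at $t_1$. Hence $a\le T_1$, and the plan is feasible. ∎

**The case $k=1$, $R\ge7$ of Theorem 3.** Take any $c<1/(1+\delta+\eta(1))$, so that $c<1/3$. Put mass $c$ on each of the thresholds $0$ and $\rho$ until revenue reaches $cf_t(\rho)$.

During this period, revenue is at least $cf_t(0)$, so the guarantee holds. Revenue is also at least $\rho$ times sales plus $c\int h_s(\rho)\,ds$, and at most $c\rho+c\int h_s(\rho)\,ds$. Hence sales are at most $c$. This gives $T_1\ge1-c\ge2c$, so the plan is feasible.

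Then start the closing phase with $a=T_1$ and with the largest $L\le1$ for which $cf_t(L)$ is at most the revenue. We have $L\ge\rho$, and there is nothing more to prove if $L=1$. Otherwise revenue equals $cf_t(L)$ and $y(L)>0$. Taking $\ell=L$,
$$c\Gamma\le c\int_\rho^1\max\{1/u,\chi(1)\}\,du=c(\delta+\eta(1))<1-c\le a.$$
Steps 2 and 4 above do not use the size of $C$, so they complete the proof. ∎

## E. The Policy for Theorem 4

Use the original price range $[1,R]$. Put $\delta=\ln R$, $c=1/q$ and $\epsilon=256R/(c\sqrt k)$, with $k$ large.

Set $p_1=1$ and $\omega_1=c$. At the start, draw $\ln p_2,\dots,\ln p_5$ uniformly from
$$(0,\epsilon],\qquad(\epsilon,2\epsilon],\qquad(2\epsilon,\delta/2],\qquad(\delta/2,\delta],$$
respectively. Let $\omega_j$ be $c$ times the length of the corresponding interval. Then $\sum_j\omega_j=1$, and
$$H=\sum_j\omega_jp_j\min\{k,D(p_j)\}$$
has expectation $cW$. We condition on the five prices.

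In Phase I, draw $p_j$ with probability $\omega_j$. Bet on both $p_3$ and $p_5$, each with stake $c/2$. Let $\Delta=(s_1-ck)^+\le1$, and set
$$B_2=\omega_2(k+1),\quad B_3=\omega_3k-\omega_2-\Delta,\quad B_4=\omega_4k,\quad B_5=\omega_5k.$$
Run Phase II as in Algorithm 1, with rates $\pi_j=\omega_j/(1-c)$. With $n_j=\min\{\omega_jD(p_j),B_j\}$, the analogues of (5) and (6) are
$$s_1+\sum_{j\ge2}B_j\le k,\qquad s_1+\sum_{j\ge2}p_jn_j\ge H+\Delta-p_3(\Delta+\omega_2)=H-O(\epsilon).$$
Bound (4) applies with these five prices, and each bet loses at most $e^{-\Omega(\sqrt k)}W$.

If $D(1)\le k/2$, then $\sum_jp_js_j=H$. Lemma 3(b) with $\mu_0=\mu$ gives revenue at least $H-e^{-\Omega(\sqrt k)}W$. Otherwise $W\ge k/2$, and it suffices to earn $H-O(k^{-1/2})$. There are two cases.

*The sequence is $p_3$-heavy or $p_5$-heavy.* Both prices have $\zeta\ge\epsilon/2$, so the bets gain at least $c\epsilon k/128-O(1)=2R\sqrt k-O(1)$. For $j=2,3,4$ we have $n_j-1\le s_j\le B_j+3$. By Lemma 3(a), the remaining terms of (4) total at least $H-R\sqrt k-O(1)$. Revenue therefore exceeds $H$.

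*The sequence is neither.* After Phase I, the unspent budgets satisfy
$$b_2\ge0,\qquad b_3\ge c\epsilon^2k/32-2>0,\qquad b_4=\Omega(\sqrt k),\qquad b_5=\Omega(k).$$
Hence $s_j\le B_j$ for $j=2,3,4$. Lemma 1 gives $s_j\ge n_j-\pi_j=n_j-O(\epsilon)$ for $j=2,3$. Since $\pi_j/\omega_j=q/(q-1)$, the last case of E-supplement A gives $s_4\ge(1-e^{-\Omega(\sqrt k)})n_4$ and $\bar s\ge n_5-e^{-\Omega(k)}W$. Revenue is at least $H-O(\epsilon)$.

Averaging over the five prices gives expected revenue at least $(1/q-O(k^{-3/2}))W$. Together with E-supplement B, this proves Theorem 4. ∎
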